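\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Kind}{\mathsf{Kind}}
\newcommand{\T}{\mathcal T}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\mem}[2]{\langle #1\mid #2\rangle}
\newcommand{\pr}[1]{\lceil #1\rceil}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{On modularity of strong normalization in deduction modulo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves that termination is modular in the $\lambda\Pi$-calculus modulo, the framework of Dedukti: if two left-linear confluent theories over disjoint signatures terminate, then so does their union. Rules may rewrite types and take functions as arguments, and the two theories may be related by arbitrary axioms. The result fails as soon as the theories share a single type constant. In minimal deduction modulo we also allow one theory to be defined on top of the other. It follows that an orthogonal theory is strongly normalizing if and only if each strongly connected component of its dependency graph is.
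\end{abstract}

\maketitle

\section*{Introduction}

In 1956, Robinson determined when two consistent theories can be put together: their union is consistent unless they disagree on a sentence of their common language \cite{Rob}. One can therefore reason about a union without knowing why its parts are consistent.

In 1987, Toyama showed that termination behaves much worse. Two terminating rewrite systems with no symbol in common may have a non-terminating union \cite{Toy}. Toyama, Klop and Barendregt then proved that this cannot happen for left-linear confluent first-order systems \cite{TKB}. For higher-order rewriting, Appel, van Oostrom and Simonsen found that almost none of the usual properties are modular \cite{AOS}.

The two questions meet in deduction modulo \cite{DW}, where a theory is a rewrite system, and in its extension with dependent types, the $\lambda\Pi$-calculus modulo \cite{CD}. The latter is the basis of the proof checker Dedukti, in which the logics of Coq and HOL are theories and their developments can be combined \cite{AC}. Checking a proof relies on termination. At the end of \cite{Cou}, Cousineau proposed to derive the normalization of such a union from that of its parts, by means of a complete semantics of strong normalization.

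The known methods need more than the normalization of the parts. Pre-models and super-consistency \cite{DW,Dow07,Dow17} require a model of each theory. The combination theorems of \cite{BG,BFG} add, to a fixed calculus, rules that are first-order or follow a recursion scheme. The closest work is that of Roux and van Doorn \cite{RvD}, who proved that weak normalization of pure type systems is preserved by disjoint sums, and by allowing one system to quantify over the other.

Our main result (Theorem~\ref{main}) is that termination is modular for disjoint theories of the $\lambda\Pi$-calculus modulo, under the hypotheses of Toyama, Klop and Barendregt. It holds both for $\beta$-reduction alone and for $\beta$-reduction together with the rules. The difficulty is that terms of the union are mixed. Each theory can bind variables inside the terms of the other and can iterate functions that cross the frontier, so the number of alternating layers, on which first-order proofs rely, grows during reduction. For minimal deduction modulo we prove a second result (Theorem~\ref{hier}), in which the rules of one theory may use the predicates defined by the other.

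Two of our tools are borrowed. Keeping erased subterms in a memory goes back to Nederpelt and Klop \cite{Ned,Klop}. The combinatorial Lemma~\ref{coq} is Coquand's finiteness theorem for interaction sequences \cite{Coq,CH}. Our contribution is to extract such a sequence from an infinite reduction, with the two theories as its players.

Section 1 fixes the definitions. Section 2 explains why the semantics of \cite{Cou} cannot be used. Section 3 prepares mixed terms and projects them onto each theory. Section 4 proves the main theorem and shows that disjointness is needed. Section 5 treats hierarchical unions.

\section{Deduction modulo}

\subsection{Minimal deduction modulo}

Propositions are built from first-order atoms with $\Ra$ and $\forall$. A theory is a congruence $\equiv$ on propositions. Its deduction rules are those of natural deduction, where a proposition may be replaced by a congruent one. Proof-terms \`a la Church are
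\[\pi::=\alpha\mid\lambda\alpha.\pi\mid\pi\,\pi\mid\lambda x.\pi\mid\pi\,t,\]
with the redexes $(\lambda\alpha.\pi)\,\pi'$ and $(\lambda x.\pi)\,t$. Proof-terms \`a la Curry omit the last two constructions. A theory is \emph{strongly normalizing} if all its well-typed proof-terms are. We use Church style unless stated otherwise, and write $(u/x)t$ for substitution.

Except in Section 2, the congruence is generated by rewrite rules on terms and by \emph{predicate rules} $P(t_1,\dots,t_n)\to A$. No left-hand side is a variable, and no rule introduces a free variable. If these rules are confluent, then $\Ra$ and $\forall$ are injective and are never identified. Subject reduction then holds, and reading a well-typed proof-term as an untyped $\lambda$-term adds no redex.

\subsection{The $\lambda\Pi$-calculus modulo}

Terms and patterns are
\[t::=\Type\mid\Kind\mid x\mid c\mid t\,t\mid\lambda x{:}t.t\mid\Pi x{:}t.t,
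\qquad p::=x\mid c\,p_1\dots p_n.\]
The terms $\Type$ and $\Kind$ are the \emph{sorts}.

\begin{definition}[Theories]
A \emph{theory} $\T=(\Sigma,R)$ consists of a set $\Sigma$ of constants $c$, each with a closed term $A_c$ over $\Sigma$, and a set $R$ of rules $l\to r$ over $\Sigma$. Here $l$ is a pattern other than a variable, $r$ contains no sort, and $FV(r)\subseteq FV(l)$. A rule is \emph{left-linear} if no variable occurs twice in $l$. The congruence $\equiv$ is generated by $\beta$ and $R$. The theory is \emph{confluent} if $\beta\cup R$ is confluent on all terms.
\end{definition}

The typing rules are the following, where $s$ is a sort.
\begin{gather*}
\frac{}{\vdash\Type:\Kind}\qquad
\frac{\vdash A_c:s}{\vdash c:A_c}\qquad
\frac{\Gamma\vdash A:s}{\Gamma,x{:}A\vdash x:A}\qquad
\frac{\Gamma\vdash t:B\quad\Gamma\vdash A:s}{\Gamma,x{:}A\vdash t:B}\\[1ex]
\frac{\Gamma\vdash A:\Type\quad\Gamma,x{:}A\vdash B:s}{\Gamma\vdash\Pi x{:}A.B:s}\qquad
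\frac{\Gamma\vdash A:\Type\quad\Gamma,x{:}A\vdash B:s\quad\Gamma,x{:}A\vdash t:B}{\Gamma\vdash\lambda x{:}A.t:\Pi x{:}A.B}\\[1ex]
\frac{\Gamma\vdash t:\Pi x{:}A.B\quad\Gamma\vdash u:A}{\Gamma\vdash t\,u:(u/x)B}\qquad
\frac{\Gamma\vdash t:A\quad\Gamma\vdash B:s\quad A\equiv B}{\Gamma\vdash t:B}
\end{gather*}
A term of type $\Kind$ is a \emph{kind}, a term whose type is a kind is a \emph{family}, and the other well-typed terms are \emph{objects}.

In a confluent theory we use the standard properties of typing \cite{Sai,BDGHT}: weakening, substitution, inversion, conversion of contexts, and subject reduction for $\beta$. In particular, every subterm of a well-typed term is well-typed in its local context.

We also use \emph{vacuous expansion}. Let $u$ be an object or family occurring in a well-typed term, and let $w$ be an object of type $C$ in the local context of $u$. Replacing $u$ by $(\lambda z{:}C.u)\,w$, with $z$ fresh, preserves typing. Indeed the new subterm is convertible to $u$ and has the same types, so this follows by induction on its position, using inversion and conversion.

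\begin{definition}[Termination]
Let $S\subseteq R$. The theory is \emph{$S$-terminating} if no well-typed term, in any context, has an infinite $\beta\cup S$-reduction. It is \emph{strongly normalizing} if it is $\emptyset$-terminating, and \emph{terminating} if it is $R$-terminating.
\end{definition}

Two theories are \emph{disjoint} if they have no constant in common. Since contexts are arbitrary, termination of their union covers all proofs that use additional axioms or undefined function symbols, whatever their types.

\begin{lemma}\label{confl}
The union of two disjoint left-linear confluent theories is confluent.
\end{lemma}
\begin{proof}
Each $\beta\cup R_i$ is confluent on all terms, as foreign constants can be treated as variables. Two left-linear higher-order pattern systems with no overlap between them commute \cite{vO}. Hence each of $\beta,R_1$ commutes with each of $\beta,R_2$, the case of $\beta$ with itself being the Church--Rosser theorem. So $\beta\cup R_1$ commutes with $\beta\cup R_2$, and the Hindley--Rosen lemma applies.
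\end{proof}

\section{Reducibility candidates}

A complete semantics would suggest a short proof of modularity: take a model of each theory and join them. This section shows that the semantics of \cite{Cou} does not support this argument. It is not used afterwards.

\subsection{On the (CR$_3'$) property}

The candidates of \cite{Cou} are the non-empty sets $E$ of strongly normalizing $\lambda$-terms that are closed under reduction and satisfy a property (CR$_3'$). Call \emph{neutral} a term that is not an abstraction. The case of (CR$_3'$) with one hole says that if $\mu$ is neutral and not normal, and $[\rho/\alpha]\nu\in E$ for each one-step reduct $\rho$ of $\mu$, then $[\mu/\alpha]\nu\in E$. Here the substitution is allowed to capture variables.

\begin{proposition}
No set satisfies these conditions.
\end{proposition}
\begin{proof}
Such a set $E$ contains a normal term $v$. Take $x,y$ not free in $v$. The only reduct of $(\lambda x.v)(\lambda x.v)$ is $v$, so this term is in $E$. The only reduct of $\mu=(\lambda y.v)(x\,x)$ is also $v$. Taking $\nu=(\lambda x.\alpha)(\lambda x.\alpha)$, we get $\pi\,\pi\in E$ for $\pi=\lambda x.\mu$. But $\pi\,\pi\to(\lambda y.v)(\pi\,\pi)$, so $\pi\,\pi$ is not strongly normalizing.
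\end{proof}

Thus the completeness theorem of \cite{Cou} fails as stated. The example also shows what a proof of modularity has to control: a subterm that one theory ignores can become active when that theory substitutes into it.

\subsection{On confusing theories}

It is conjectured in \cite{Cou} that strong normalization \`a la Church and \`a la Curry agree even for congruences that identify an implication with a quantification. They do not, so the choice of style matters outside confluent systems.

\begin{proposition}
Let $P,Q$ be the only predicate symbols, both nullary. The theory generated by $\forall x.P\equiv P\Ra Q$ is strongly normalizing \`a la Church but not \`a la Curry.
\end{proposition}
\begin{proof}
In Curry style, $P$ and $P\Ra Q$ have the same proofs, so $(\lambda\alpha.\alpha\alpha)(\lambda\alpha.\alpha\alpha)$ proves $Q$.

For Church style, note that $\equiv$ preserves the height of propositions. Comparing normal forms for $\forall x.P\to P\Ra Q$ shows that $\Ra$ and $\forall$ are each injective. By induction on height, let $\sem A$ be the set of strongly normalizing $\pi$ such that:
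\begin{itemize}
\item if $\pi\to^*\lambda\alpha.\mu$ and $A\equiv B\Ra C$, then $(\nu/\alpha)\mu\in\sem C$ for all $\nu\in\sem B$;
\item if $\pi\to^*\lambda x.\mu$ and $A\equiv\forall x.C$, then $(t/x)\mu\in\sem C$ for all terms $t$.
\end{itemize}
This set depends only on the class of $A$, is closed under reduction, and contains every neutral term whose reducts it contains. The usual adequacy lemma follows by induction on derivations. Introductions use injectivity. Eliminations use an induction on reduction lengths, and the fact that $(\lambda x.\mu)\,\nu$ and $(\lambda\alpha.\mu)\,t$ are not redexes.
\end{proof}

\section{Toward modularity}

Until the end of Section~\ref{s:main}, we fix disjoint theories $\T_1,\T_2$ whose union is confluent, and sets $S_i\subseteq R_i$ of left-linear rules such that $\T_i$ is $S_i$-terminating. Each $\T_i$ is then confluent too.

\subsection{Terms with memory}

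We add a construction $\mem tw$, which behaves like $t$ and stores $w$. The relation $\to$ is generated, at all positions, by $\beta$, $S_1$, $S_2$ and the \emph{erasure} $\mem tw\to t$. We write $SN$ for the set of terms with no infinite $\to$-reduction. A second relation $\leadsto$ is generated, at all positions, by
\[(\lambda x{:}A.t)\,u\leadsto\mem{\mem{(u/x)t}{u}}{A},\qquad
\mem tw\,u\leadsto\mem{t\,u}w.\]
For untyped $\lambda$-terms the first rule is $(\lambda x.t)\,u\leadsto\mem{(u/x)t}u$, and the next lemma has the same proof.

\begin{lemma}[Conservation]\label{cons}
If $t\leadsto t'$ and $t'\in SN$, then $t\in SN$.
\end{lemma}
\begin{proof}
Consider terms in which some $\leadsto$-redexes are marked. Let $t^\dagger$ be the result of contracting them from the inside out. This operation commutes with substitution.

A marked application has an abstraction or a memory node at its head, so it never matches a non-variable part of a pattern. By left-linearity, every step therefore lifts to marked terms. We drop a mark when its own $\beta$-redex is contracted or its own memory node is erased.

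Each lifted step $t\to u$ gives $t^\dagger\to^+u^\dagger$. A step that drops a mark in the way just described becomes one or two erasures. Any other redex remains a redex of the same rule. At least one copy of it survives, since $\leadsto$ discards none of $A,t,u,w$, and we contract all its copies. Marking the redex of $t\leadsto t'$ thus turns an infinite reduction of $t$ into one of $t'$.
\end{proof}

Let $t^-$ be $t$ with all memories erased. We say that $t$ is \emph{legal} in $\Gamma$ if $t^-$ is an object or a family in $\Gamma$ and, for every stored subterm $w$, the term $w^-$ is an object or has type $\Type$ in $\Gamma,\Delta^-$, where $\Delta$ lists the declarations bound above $w$. Subterms of legal terms are legal in their erased local contexts.

Legality is preserved by $\leadsto$. The second rule changes no erased term and no local context. For the first, the erased terms and contexts undergo a $\beta$-step, a substitution or a weakening, and the newly stored $u$ and $A$ are well-typed by inversion.

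\subsection{Shapes and colours}

\begin{definition}[Shapes]
\emph{Shapes} are the simple types over two atoms $1$ and $2$, modulo
\[1\to1=1,\qquad 2\to2=2.\]
The shapes $1$ and $2$ are \emph{pure}, and the others are \emph{mixed}. The \emph{colour} of a shape is its rightmost atom.
\end{definition}

Every shape is uniquely of the form $\sigma\to\tau$. If it is mixed, then $\sigma$ and $\tau$ are smaller, the size of a shape being that of its shortest expression.

Given shapes for the variables, we assign at most one shape to each sort-free term:
\begin{itemize}
\item a constant of $\T_i$ has shape $i$;
\item $t\,u$ has shape $\tau$ if $t$ has shape $\sigma\to\tau$ and $u$ has shape $\sigma$;
\item $\lambda x{:}A.t$ and $\Pi x{:}A.t$ have shape $\sigma\to\tau$ if $x,A$ have shape $\sigma$ and $t$ has shape $\tau$;
\item $\mem tw$ has the shape of $t$, provided that $w$ has a shape.
\end{itemize}
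A term $\Pi x_1{:}A_1\dots\Pi x_n{:}A_n.\Type$, with $A_j$ sort-free and $x_j,A_j$ of shape $\sigma_j$, has all the shapes $\sigma_1\to\dots\to\sigma_n\to\tau$. We call it a \emph{shaped kind}. A term has the colours of its shapes.

Reduction by $\beta$, $R_1$, $R_2$, erasure or $\leadsto$ leaves the shapes of a shaped term unchanged. For a rule of $R_i$, this is because a function of shape $i$ takes arguments of shape $i$. So all the nodes and variables of the left-hand side have shape $i$, and then so do those of the right-hand side.

\begin{lemma}\label{shape}
Let $\Gamma\vdash t:A$ in the union, and give each variable a shape of its declared type. Then either $A=\Kind$ and $t$ is a shaped kind, or $t$ is sort-free and has a shape that is also a shape of $A$.
\end{lemma}
\begin{proof}
By induction on the derivation, which also shows that the declared types have shapes. Only conversion is not immediate. Its target $B$ is shaped by the induction hypothesis, so it cannot reduce to $\Kind$. By confluence, $A$ and $B$ have a common reduct, hence the same shapes.
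\end{proof}

\begin{definition}[Deletion]
Let $t$ be a term of colour $i$ without memory. Define $|t|_i$ by
\[|t\,w|_i=|\lambda x{:}w.t|_i=|\Pi x{:}w.t|_i=|t|_i\quad\text{when $w$ has the other colour,}\]
and homomorphically otherwise. The context $|\Gamma|_i$ consists of the declarations $x:|A|_i$ for the variables $x:A$ of colour $i$ in $\Gamma$.
\end{definition}

\begin{lemma}\label{del}
If $\Gamma\vdash t:A$ in the union and $t$ has colour $i$, then $|\Gamma|_i\vdash|t|_i:|A|_i$ in $\T_i$.
\end{lemma}
\begin{proof}
The term $|(u/x)t|_i$ is $(|u|_i/x)|t|_i$ if $x$ has colour $i$, and $|t|_i$ otherwise. Hence a step of $\beta\cup R_1\cup R_2$ on a shaped term of colour $i$ becomes an equality or a step of $\beta\cup R_i$. By confluence, deletion preserves conversion between shaped terms.

Now argue by induction on the derivation. A weakening, product, abstraction or application whose variable or argument has the other colour disappears. Every other rule becomes the same rule of $\T_i$. For a constant $c$ of $\T_i$ we use $|A_c|_i=A_c$.
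\end{proof}

\subsection{Tame terms}

From now on, terms are sort-free and shaped. A term is \emph{tame} if no mixed abstraction and no mixed memory node occurs in it as the function of an application.

Tameness is preserved by $\to$. Indeed, in a tame term the $\beta$-redexes and rule redexes are pure, only pure variables are substituted, and the nodes created by a rule are pure. A mixed memory node that is erased was not in function position.

\begin{lemma}\label{tame}
Every term $\leadsto$-reduces to a tame term.
\end{lemma}
\begin{proof}
We prove two statements about tame terms $t,u$, by induction on the shape $\sigma$.
\begin{enumerate}
\item If $t$ has shape $\sigma$ and $t\,u$ is shaped, then $t\,u$ reduces to a tame term.
\item If $x$ and $u$ have shape $\sigma$, then $(u/x)t$ reduces to a tame term.
\end{enumerate}
For (1), there is nothing to do unless $t$ is a mixed abstraction or a mixed memory node. In the first case, contract it and use (2) at the domain of $\sigma$, which is smaller. In the second, move $u$ inside and use an inner induction on $t$.

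For (2), use an inner induction on $t$. The only delicate case is an application with a mixed function. By tameness, $t=v_0\,v_1\dots v_k$ where $v_0$ is a variable or a product. Reduce each $(u/x)v_j$ to a tame term. If $v_0\ne x$, the result is tame. If $v_0=x$, apply (1) $k$ times, at $\sigma$ and its successive codomains.

The lemma follows from (1) by induction on the term.
\end{proof}

\subsection{Borders and projections}

\begin{definition}[Borders]
A \emph{border} of $t$ is an occurrence of a proper subterm whose colour differs from that of its parent. It is \emph{outer} if it lies in no other border. A step is \emph{outer} if its redex neither is a border nor lies in one.
\end{definition}

A border is always an argument, the domain of a binder, or a stored term. We allow a border to carry a natural number, its \emph{tag}. The tag belongs to the position, that is, to the edge from the parent. It is copied with that edge, is kept when a variable in that position is substituted, and has no effect on reduction.

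The projection of a term keeps its own colour, including the parts hidden under the other colour, except for those that are tagged.

\begin{definition}[Projection]
If $t$ and $w$ have different colours, and $s_1,\dots,s_k$ are the untagged outer borders of $w$, put
\[\pr{t\,w}=\pr{\lambda x{:}w.t}=\pr{\Pi x{:}w.t}=\pr{\mem tw}
=\mem{\cdots\mem{\pr t}{\pr{s_1}}\cdots}{\pr{s_k}}.\]
On all other nodes the projection is homomorphic.
\end{definition}

Projection may turn bound variables into free ones. By left-linearity, the names of free variables play no role in reduction, and we compare projections up to these names.

\begin{lemma}\label{projsn}
If $t$ is legal and has no tags, then $\pr t\in SN$.
\end{lemma}
\begin{proof}
Let $t$ have colour $i$ and be legal in $\Gamma$. By induction on $t$ we build a term $t^*$ without memory that is well-typed in $\T_i$, in the context $|\Gamma|_i$.

Start from $|t^-|_i$, which is well-typed by Lemma~\ref{del}. The term $\pr t$ is obtained from it by storing terms $\pr s$ at various nodes, where $s$ is a proper subterm of $t$ of colour $i$. Let $\Delta$ list the declarations bound in $t$ between such a node and $s$. By induction, $s^*$ is well-typed in the local context of the node extended by $|\Delta^-|_i$. Put
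\[w=\lambda|\Delta^-|_i.\,s^*\quad\text{if $s^-$ is an object,}\qquad
w=\lambda|\Delta^-|_i.\,\lambda z{:}s^*.z\quad\text{if it is a type.}\]
Then $w$ is an object in the local context of the node. We obtain $t^*$ by making a vacuous expansion with argument $w$ for each stored term.

Thus $t^*$ is $\pr t$ with abstractions added on top of the stored terms, and with memory nodes written as vacuous redexes. Every reduction of $\pr t$ is simulated step by step by a $\beta\cup S_i$-reduction of $t^*$, and these are finite.
\end{proof}

If $\pr t\in SN$, let $h(t)$ be the ordinal rank of $\pr t$ for the union of $\to$ and the proper subterm relation. This union is well-founded on $SN$, because a step in a subterm is also a step in the whole term.

Let $V(t)$ be the set of tags carried by those borders of $t$ that neither are, nor lie in, a tagged border of the colour of $t$. These are the tags \emph{visible} in $t$.

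\section{Modularity for disjoint theories}

\subsection{Outer reductions}

\begin{lemma}\label{outer}
Let $t$ be tame, with $\pr t\in SN$, and let $t\to u$ be an outer step. Then $\pr u\in SN$, $h(u)\le h(t)$ and $V(u)\subseteq V(t)$. Moreover $t$ has no infinite outer reduction.
\end{lemma}
\begin{proof}
When $b,x,v$ have the same colour, an induction on $b$ gives $\pr{(v/x)b}=(\pr v/x)\pr b$. In an outer $\beta$-redex $(\lambda x{:}A.b)\,v$, all of $A,b,v$ have the colour of $t$, by tameness. The same holds for the nodes and variables of both sides of a rule. So an outer step of these two kinds gives $\pr t\to\pr u$. An outer erasure gives $\pr t\to^*\pr u$, and erasures alone terminate. This proves everything except the claim on $V$.

For that claim, every border of $u$ is a copy of a border of $t$. An outer step never takes a border out of a border that contains it. So a hidden tag stays hidden.
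\end{proof}

\begin{lemma}[Descent]\label{descent}
Let $t$ be tame, with $\pr t\in SN$ and $t\notin SN$. Then $t$ reduces by outer steps to a term that has an outer border not in $SN$.
\end{lemma}
\begin{proof}
Write $t\rightrightarrows t'$ if $t'$ is obtained by reducing outer borders of $t$. The two terms then agree outside their outer borders.

Suppose that $t\rightrightarrows t'\to u'$, the last step being outer. The nodes matched by that step lie outside the borders, and the rules are left-linear. So the same step is possible in $t$, and gives some $u$. Since reduction is compatible with substitution, $u\rightrightarrows u'$.

We can therefore move the outer steps of an infinite reduction of $t$ to the front, one at a time. By Lemma~\ref{outer} there are finitely many. This gives an outer reduct $u$ of $t$ with an infinite reduction that takes place in its outer borders. One of these borders is not in $SN$.
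\end{proof}

Repeating this descent would give terms of alternating colours. Their ranks need not decrease, even within one colour, because a descent may enter a subterm that was produced much earlier. The tags will record when it was produced.

\subsection{Interaction sequences}

Given integers $\varphi(n)$ with $0\le\varphi(n)<n$ for $n\ge1$, put
\[W_{-1}=\emptyset,\qquad W_0=\{0\},\qquad W_n=\{n\}\cup W_{\varphi(n)-1}.\]

\begin{lemma}[Coquand \cite{Coq}]\label{coq}
There are no infinite sequences of integers $(\varphi(n))_{n\ge1}$ and ordinals $(h_n)_{n\ge0}$ such that, for all $n\ge1$,
\[\varphi(n)\in W_{n-1},\qquad\text{and}\qquad h_n<h_{\varphi(n)-1}\ \text{ if }\varphi(n)\ge1.\]
\end{lemma}
\begin{proof}
Suppose there are. Then $h_n<h_m$ for every $m\in W_n\setminus\{n\}$. If $\varphi(n)\ge1$, we have $\varphi(\varphi(n))\in W_{\varphi(n)-1}$, so $h_n<h_{\varphi(\varphi(n))}$. Hence there is no infinite sequence $n_0,n_1,\dots$ with $\varphi(n_{j+1})=n_j$. By well-founded recursion, call $n$ \emph{winning} if no $k$ with $\varphi(k)=n$ is winning.

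Call $k$ \emph{good} if all the elements of $W_k$ are winning. A good integer exists. Either $0$ is winning, or there is a winning $k$ with $\varphi(k)=0$, and then $W_k=\{k\}$.

Let $k$ be good. Since $\varphi(k+1)\in W_k$ is winning, $k+1$ is not. So there is a winning $k'$ with $\varphi(k')=k+1$. Then $W_{k'}=\{k'\}\cup W_k$, so $k'$ is good, and $h_{k'}<h_k$. This yields an infinite descending sequence of ordinals.
\end{proof}

\subsection{Termination of the union}\label{s:main}

\begin{lemma}\label{key}
Every legal tame term is in $SN$.
\end{lemma}
\begin{proof}
Let $t_0$ be a counterexample, without tags. We construct tame tagged terms $t_n\notin SN$ and integers $\varphi(n)$ such that $\varphi$ and $h_n=h(t_n)$ contradict Lemma~\ref{coq}.

Once $t_0,\dots,t_{j-1}$ are built, call a term $s$ \emph{$j$-bounded} if
\[\pr s\in SN,\qquad V(s)\subseteq W_{j-1},\qquad\text{and}\qquad h(s)<h(t_{j-1})\ \text{ if }j\ge1.\]
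Call a term $t$ \emph{correct} if each border $s$ of $t$ with a tag $j$ satisfies:
\begin{itemize}
\item[(a)] $s$ is $j$-bounded;
\item[(b)] no free variable of $s$ is bound in $t$ by a node of the colour of $s$.
\end{itemize}

\smallskip\noindent\emph{Claim.} If $t$ is tame and correct and all its outer borders are tagged, then the same holds after an outer step.

The outer borders of the result are copies of outer borders of $t$, so they are tagged. No border contains the redex. A rule or an erasure only moves, copies or discards borders, without capturing variables, so it preserves correctness.

Consider a step $(\lambda x{:}A.b)\,v\to(v/x)b$, and let $i$ be the colour of $t$. The only tagged borders that may change are those of $b$. Let $s$ be one of them. If $s$ has colour $i$, then $x$ is not free in $s$ by (b), and $s$ is unchanged. Otherwise, all the outer borders of $v$ are tagged and have the colour of $s$. So the copies of $v$ contribute nothing to the projection of $s$ or to its visible tags:
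\[\pr{(v/x)s}=\pr s,\qquad V((v/x)s)=V(s).\]
This gives (a). The new free variables of $s$ are those of $v$. They are free in $t$ or bound above the redex, by nodes of colour $i$. This gives (b), and proves the claim.

\smallskip
The construction maintains three properties.
\begin{enumerate}
\item $t_n$ is correct, $\pr{t_n}\in SN$, and $V(t_n)\subseteq W_n$.
\item Every untagged outer border of $t_n$ is $n$-bounded.
\item If $n\ge1$, then $\varphi(n)\in W_{n-1}$ and $t_n$ is $\varphi(n)$-bounded.
\end{enumerate}
For $n=0$ they follow from Lemma~\ref{projsn}, applied to $t_0$ and to its outer borders.

Given $t_n$, put the tag $n$ on all its untagged outer borders. This leaves its projection unchanged, and its visible tags remain in $W_n$. The term remains correct. For the newly tagged borders, (a) is property (2), and (b) holds because all the nodes above an outer border have the other colour.

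By Lemma~\ref{descent}, this term has an outer reduct $u_n$ with an outer border $t_{n+1}\notin SN$. By the claim, $u_n$ is correct and this border has a tag, which we take as $\varphi(n+1)$. By Lemma~\ref{outer},
\[h(u_n)\le h(t_n),\qquad\varphi(n+1)\in V(u_n)\subseteq W_n.\]
Correctness of $u_n$ now gives (1) and (3) for $t_{n+1}$. For (2), let $s$ be an untagged outer border of $t_{n+1}$. By definition of the projection, $\pr s$ is a proper subterm of $\pr{u_n}$. So $\pr s\in SN$ and $h(s)<h(t_n)$. Since $s$ is untagged, has the colour of $u_n$, and lies in no other border of that colour, $V(s)\subseteq V(u_n)\subseteq W_n$. Thus $s$ is $(n+1)$-bounded.

The construction goes on forever, and property (3) contradicts Lemma~\ref{coq}.
\end{proof}

\begin{theorem}[Modularity]\label{main}
Let $\T_1=(\Sigma_1,R_1)$ and $\T_2=(\Sigma_2,R_2)$ be disjoint theories of the $\lambda\Pi$-calculus modulo whose union is confluent. Let $S_i\subseteq R_i$ be sets of left-linear rules. The union is $(S_1\cup S_2)$-terminating if and only if each $\T_i$ is $S_i$-terminating.

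In particular, let $\T_1$ and $\T_2$ be disjoint, left-linear and confluent. If both are terminating, so is their union. If both are strongly normalizing, so is their union.
\end{theorem}
\begin{proof}
A term that is well-typed in $\T_i$ is well-typed in the union, which gives one direction. Conversely, let $t$ be an object or a family of the union. It is legal, and it is shaped by Lemma~\ref{shape}. By Lemma~\ref{tame} it $\leadsto$-reduces to a legal tame term, which is in $SN$ by Lemma~\ref{key}. Hence $t\in SN$ by Lemma~\ref{cons}. The reductions of a kind take place in its finitely many domains, which are families. The last statement follows by Lemma~\ref{confl}.
\end{proof}

\subsection{On shared types}

One might hope to let the theories share types that no rule defines. This fails already for orthogonal systems.

\begin{proposition}\label{sharp}
There are two terminating orthogonal theories that share only one constant $\iota:\Type$, which occurs in no rule, and whose union does not terminate.
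\end{proposition}
\begin{proof}
The first theory has $\mathsf{pair}:\iota\to\iota\to\iota$ and $\mathsf{fst},\mathsf{snd}:\iota\to\iota$, with the two projection rules. The second has $a,b:\iota$ and a constant $k$ with nine arguments and values in $\iota$. Its only rule, with variables $p:\iota\to\iota\to\iota$ and $f,g:\iota\to\iota$, is
\[k\,p\,f\,g\;a\,a\;a\,b\;b\,a\ \to\ k\,p\,f\,g\;(f(p\,a\,a))\,(g(p\,a\,a))\;(f(p\,a\,b))\,(g(p\,a\,b))\;(f(p\,b\,a))\,(g(p\,b\,a)).\]
In the union, $k\;\mathsf{pair}\;\mathsf{fst}\;\mathsf{snd}\;a\,a\,a\,b\,b\,a$ reduces to itself.

No rule rewrites a type or contains a binder. So the translation of \cite{HHP}, which erases dependencies and preserves reduction steps, reduces the termination of each theory to its simply typed version with one base type. The first then terminates by \cite{BG}.

For the second, interpret the base type by the two-element set $\{a,b\}$ and $k$ by a constant function. Reduction preserves this interpretation. Consider an occurrence of $k$ created by the rule. After any substitutions and reductions, its last six arguments still denote the values displayed on the right, computed from its first three. If it became a redex, then $p\,a\,a$, $p\,a\,b$ and $p\,b\,a$ would denote three distinct elements. So it never does, and we may replace $k$ on the right by an undefined constant. The resulting rule is simulated by $\beta$-reduction, once $k$ is replaced by the abstraction of the new right-hand side over $p,f,g$ and six unused variables. Simply typed $\beta$-reduction terminates.
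\end{proof}

\section{Modularity for hierarchical theories}

In minimal deduction modulo, rewrite rules do not act on proof-terms, and much more can be shared. Let $\T$ be given by term rules $E$ and predicate rules. For a set $X$ of predicate symbols, let $\T_X$ have the same language and the same term rules, but only the predicate rules that rewrite an atom with symbol in $X$. An \emph{$X$-proposition} is one whose predicate symbols are all in $X$.

\begin{theorem}[Hierarchical modularity]\label{hier}
Partition the predicate symbols into sets $L$ and $U$, such that the right-hand sides of the predicate rules of $\T_L$ are $L$-propositions. If $\T_L$ and $\T_U$ are confluent and strongly normalizing, then $\T$ is strongly normalizing.
\end{theorem}

The rules for $U$ may use the predicates of $L$ freely. In $\T_U$ these predicates are undefined atoms.

\begin{proof}
Let $\pi$ be a proof in $\T$. We read proof-terms as untyped $\lambda$-terms.

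\smallskip\noindent\emph{Step 1: the lower rules become hypotheses.}
For each predicate rule $l\to r$ of $\T_L$ used in the derivation, add hypotheses $e:\forall\vec x.(l\Ra r)$ and $e':\forall\vec x.(r\Ra l)$. Suppose that $A$ and $A'$ differ by one use of this rule, in either direction. We turn a proof $\mu$ of $A$ into a proof $c[\mu]$ of $A'$, by induction on the position of the step. At the root, take $e\,\vec t\,\mu$ or $e'\,\vec t\,\mu$. To the left of $\Ra$, to its right, and under $\forall$, take respectively
\[\lambda\alpha.\mu\,c[\alpha],\qquad\lambda\alpha.c[\mu\,\alpha],\qquad\lambda x.c[\mu\,x].\]
Inserting these terms gives a proof $\pi^\circ$ in $\T_U$.

Let $\theta$ replace each added hypothesis by $\lambda\vec x.\lambda\alpha.\alpha$, which proves it in $\T_L$. Then $\theta\pi^\circ$ $\beta\eta$-reduces to $\pi$. For untyped terms, strong $\beta$-normalization implies strong $\beta\eta$-normalization, by postponement of $\eta$ \cite{Bar}. So it suffices to prove that $\theta\pi^\circ$ is strongly normalizing.

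\smallskip\noindent\emph{Step 2: normalization in the upper theory.}
Every strongly normalizing $\lambda$-term $\leadsto$-reduces to a term in which no abstraction and no memory node is applied. This follows by induction on reduction and subterms, the only non-structural case being
\[(\lambda x.t)\,u\,\vec v\ \leadsto^*\ \mem{((u/x)t)\,\vec v}{u}.\]
Let $N$ be such a reduct of $\pi^\circ$. By subject reduction and weakening, $N$ is a proof in $\T_U$ when its memory nodes are read as vacuous redexes. We have $\theta\pi^\circ\leadsto^*\theta N$. By Lemma~\ref{cons}, it suffices to prove that $\theta N$ has no infinite reduction by $\beta$ and erasure.

\smallskip\noindent\emph{Step 3: the remaining reductions belong to the lower theory.}
Call a proposition $A$ \emph{low} if it is congruent in $\T_U$ to an $L$-proposition, and \emph{high} otherwise. In $\T_U$, only $E$ rewrites $L$-propositions. So by confluence a low $A$ reduces to an $L$-proposition $A^L$, unique modulo $E$, with $FV(A^L)\subseteq FV(A)$. An implication or a quantification is low exactly when its components are, and instances of low propositions are low.

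Fix a derivation of $N$. Label each proof variable and each proof subterm by the status of its proposition. Label first-order terms, and all the nodes introduced by $\theta$, as low. Then $\theta N$ has the following properties:
\begin{itemize}
\item a low function has a low argument and a low result;
\item a low abstraction binds a low variable and has a low body;
\item a memory node has the label of its first component;
\item no high abstraction and no high memory node is applied.
\end{itemize}
Thus every $\beta$-redex is low, and reduction preserves these properties. In particular, no reduction from $\theta N$ ever substitutes for a high variable.

We now retype $N$ without predicate rules, changing only the occurrences of high variables. Replace each low declaration $A$ by $A^L$. For each subterm $s$ of $N$ that proves some $A$ and is not in function position, we define a proof $s'$ modulo $E$ of some $A'$, with $A'=A^L$ if $A$ is low.
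\begin{itemize}
\item If $s=\alpha\,s_1\dots s_n$ with $\alpha$ low, all the arguments are low. Take $s'=\alpha\,s_1'\dots s_n'$, leaving first-order arguments unchanged.
\item If $s=\alpha\,s_1\dots s_n$ with $\alpha$ high, let $A'$ be $A^L$ if $A$ is low, and $A$ otherwise. Form $C$ by prefixing $A'$, for $j=n,\dots,1$, with $A_j'\Ra{}$ if $s_j'$ proves $A_j'$, and with a vacuous quantifier if $s_j$ is a first-order term. Add a new closed hypothesis $\kappa:\forall\vec y.C$, and take $s'=\kappa\,\vec y\,s_1'\dots s_n'$.
\item If $s$ is an abstraction, apply the same introduction rule. The condition on eigenvariables holds because the context has gained no free variable.
\item If $s=\mem{s_1}{s_2}$, take $s'=(\lambda z.s_1')\,s_2'$ with $z$ fresh.
\end{itemize}
Then $\theta N'$ is a proof in $\T_L$, so it is strongly normalizing. It is obtained from $\theta N$ by writing memory nodes as vacuous redexes, and by replacing occurrences of high variables with other terms. As these variables are never substituted, it simulates every reduction of $\theta N$ step by step.
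\end{proof}

The \emph{dependency graph} of $\T$ has an edge from $P$ to $Q$ when $Q$ occurs in the right-hand side of a rule for $P$.

\begin{corollary}
Suppose that every $\T_X$ is confluent, as is the case when $\T$ is orthogonal. Then $\T$ is strongly normalizing if and only if $\T_C$ is strongly normalizing for every strongly connected component $C$ of its dependency graph.
\end{corollary}
\begin{proof}
The condition is clearly necessary. A derivation uses finitely many rules, so it remains to treat $\T_X$ when $X$ is a finite union of components. We argue by induction on their number, the case of one component being the hypothesis. Choose a component $U\subseteq X$ that is not reachable from the others in $X$, and let $L$ be its complement among all predicate symbols. Theorem~\ref{hier} applies to $\T_X$, whose two parts are $\T_U$ and $\T_{X\setminus U}$.
\end{proof}

\section*{Perspectives}

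Theorem~\ref{main} gives the combination principle sought in \cite{Cou}, for logics encoded as disjoint left-linear confluent theories and related by axioms. The termination of each logic can be established by any method, and is then reused as it stands.

The theorem does not cover links given by new rewrite rules, such as those of \cite{AC}. Theorem~\ref{hier} allows links in one direction between first-order predicates, and Proposition~\ref{sharp} shows that sharing in the $\lambda\Pi$-calculus modulo needs a further condition. Finding a useful one is the natural next step.

We also leave open reduction by rules that are not left-linear, or whose patterns test the occurrence of bound variables. With such rules, a step inside a border can enable an outer step, and Lemma~\ref{descent} would have to be replaced.

\end{document}
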